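\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{os}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Kernel bounds of exact order for parabolic operators with first order degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to multiplicative constants, the heat kernel of
\[
\mathcal L=\Tr\left(AD^2\right)+\frac{v\cdot\nabla}{y}
\]
on $\R^{N+1}_+$ with Neumann or oblique derivative conditions. The upper and the lower bound are given by the same function, exponential factor included, for all times, all points and all admissible coefficients. We deduce the Varadhan limit of the kernel and the exact range of the constants in the Gaussian estimates of Negro and Spina.
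\end{abstract}

\section{Introduction}
This paper concerns the heat kernel of the operator
\begin{equation}\label{general}
\mathcal L=\Tr\left(AD^2\right)+\frac{v\cdot\nabla}{y},\qquad v=(d,c)\in\R^N\times\R,
\end{equation}
on $\R^{N+1}_+=\R^N\times(0,\infty)$, $N\ge1$. The matrix $A$ is real, symmetric and positive definite, $\gamma=a_{N+1,N+1}$, $c/\gamma>-1$, and $d=0$ if $c=0$. The boundary condition is $y^{c/\gamma}v_0\cdot\nabla u\to0$ as $y\to 0$, where $v_0=v/c$ if $c\ne0$ and $v_0=e_{N+1}$ if $c=0$. After a linear change of variables, and after renaming $c/\gamma$ as $c$, the operator becomes
\begin{equation}\label{model}
\Delta+\frac cy\left(D_y+\beta\, e\cdot\nabla_x\right),\qquad c>-1,\quad \beta\ge 0,
\end{equation}
where $e\in\R^N$ is a unit vector and $1+\beta^2=\gamma\, v_0\cdot A^{-1}v_0$. We write $p$ for the heat kernel of \eqref{model} with respect to $y^cdz$.

\medskip
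The $L^p$ theory of \eqref{general} is developed in \cite{MNS-Caffarelli,MNS-Singular,Negro}. Negro and Spina \cite{NS-upper,NS} proved that
\begin{equation}\label{gauss}
\frac{C^{-1}}{\mathcal V}\exp\left(-\frac{|z_1-z_2|^2}{k_-t}\right)\le p(t,z_1,z_2)\le \frac{C}{\mathcal V}\exp\left(-\frac{|z_1-z_2|^2}{k_+t}\right),
\end{equation}
where $\mathcal V=t^{\frac{N+1}2}(y_1+\sqrt t)^{\frac c2}(y_2+\sqrt t)^{\frac c2}$ and $k_-\le k_+$ are unspecified. Away from the diagonal the two sides of \eqref{gauss} differ by an exponentially large factor. Our aim is to remove this gap completely.

Estimates with the same exponential on both sides are available for some special kernels, for instance for killed Bessel processes \cite{BM} and on spheres \cite{NSS}. For \eqref{model} we know of only two cases in which they can be read off from the literature. If $\beta=0$, the kernel is the product of a Gaussian and a Bessel kernel \cite{MNS-Caffarelli}. If $c=0$, it is given by the method of images \cite{Keller}.

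\medskip
The main results are Theorems \ref{main} and \ref{complete}. To state the estimate, write $z_i=(x_i,y_i)$ and $x_2-x_1=xe+x^\perp$, with $x\in\R$ and $x^\perp\perp e$. Set
\begin{gather*}
\sigma=y_1+y_2,\qquad R=1+\sigma+\beta|x|,\qquad P=\left(y_1+R^{-1}\right)\left(y_2+R^{-1}\right),\\
q=-\frac{c\beta x}2,\qquad H=1+\sigma+|q|^{1/3}.
\end{gather*}
Let $S_q=S_q(y_1,y_2)$ be defined by
\begin{equation}\label{action}
S_q=\begin{cases}
\displaystyle\inf_\omega\int_0^1\Big(\frac{\dot\omega^2}4+\frac q\omega\Big)d\tau,& q\ge0,\\[2.5ex]
\displaystyle\frac{(y_1-y_2)^2}4+q\int_0^1\frac{d\tau}{(1-\tau)y_1+\tau y_2+(1+\sigma)^{-1}},& q<0,
\end{cases}
\end{equation}
where the infimum is over positive $H^1$ paths from $y_1$ to $y_2$. For $q\ge0$ this is the action of the radial Kepler problem, and Lemma \ref{geometry} expresses it as a min-max of an elementary function. The \emph{direct term} is
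\[
D=\begin{cases}
P^{-c/2}\left(1+\dfrac{q^+}{HP}\right)^{-1/4}e^{-x^2/4-S_q},& c\ne0,\\[2ex]
(1\wedge P)\,e^{-x^2/4-S_0},& c=0.
\end{cases}
\]
For $j=0,1$ we put $\beta_0=\beta$, $\beta_1=\frac{c\beta}{c+2}$, $\vartheta_j=1\wedge\frac{\beta_jx}\sigma$ and
\begin{equation}\label{W}
d_j^2=x^2+\sigma^2-\frac{\left((\beta_jx-\sigma)^+\right)^2}{1+\beta_j^2},\qquad
\widetilde W_j=\frac{R^{1+(c+2j)\vartheta_j}}{1+(\sigma-\beta_jx)^+}\,e^{-d_j^2/4}.
\end{equation}
The \emph{boundary terms} are $W_j=\widetilde W_j$ if $\beta_jx>0$ and $W_j=0$ otherwise. With
\[
\mathcal E(x,y_1,y_2)=D+W_0+PW_1
\]
we prove, for all $c>-1$, $\beta\ge0$, $t>0$ and $z_1,z_2\in\R^{N+1}_+$, that
\begin{equation}\label{mainest}
p(t,z_1,z_2)\simeq t^{-\frac{N+1+c}2}\,e^{-\frac{|x^\perp|^2}{4t}}\,
\mathcal E\left(\frac x{\sqrt t},\frac{y_1}{\sqrt t},\frac{y_2}{\sqrt t}\right).
\end{equation}
Only multiplicative constants are hidden in \eqref{mainest}.

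For example, let $N=1$, $t=1$, $\beta>0$ and $y_1,y_2\to0$. Then \eqref{mainest} reads
\begin{equation}\label{boundary}
p\simeq\begin{cases}
x^{c+1}\exp\left(-\frac{x^2}{4(1+\beta^2)}\right),& x\ge1,\\[1ex]
|x|^{c-\frac23}\exp\left(-\frac{x^2}4-3\left(\frac{\pi c\beta|x|}4\right)^{2/3}\right),& x\le-1,\ c>0,\\[1ex]
|x|^{-2}\exp\left(-\frac{x^2}4\right),& x\le-1,\ c=0,\\[1ex]
|x|^{c+1}\exp\left(-\frac{x^2}{4(1+\beta_1^2)}\right),& x\le-1,\ c<0.
\end{cases}
\end{equation}
So no single Gaussian describes the kernel. In Corollary \ref{optimal} we compute $\lim_{t\to0}t\log p$. We also show that, for $\beta>0$, \eqref{gauss} holds if and only if
\[
k_-<4\qquad\text{and}\qquad k_+>4(1+\beta^2).
\]

Large deviations for reflected diffusions go back to \cite{AO}, and it is known in other models that optimal paths may run along the boundary, see \cite{Ign,CMN}. The term $W_0$ describes this effect. For $-1<c<0$ the term $W_1$ shows that the boundary also speeds up the propagation in the opposite direction, by an amount which depends on $c$. A correction of order $t^{-1/3}$ in the exponent, as in the second line of \eqref{boundary} after rescaling, occurs for a different reason on concave boundaries \cite{Hsu}. For related problems we refer to \cite{CW}, on Schr\"odinger operators with long range potentials, and to \cite{FZ}, on Varadhan asymptotics for critical divergence-free drifts.

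\medskip
The proof goes as follows. The Fourier transform in $x$ turns \eqref{model} into a radial Coulomb operator with imaginary charge. We write its Green function by means of a classical product formula for confluent hypergeometric functions, as in Hostler's treatment of the Coulomb problem \cite{Hostler}. That integral diverges for $c\le0$. We split off its first term and rewrite this term as an integral along the oblique direction. The result is a formula for $p$ which has only positive terms and covers negative $c$ as well. It involves a single unknown density $f$, whose Laplace transform is explicit and of the type known from Bessel bridges \cite{PY}. We estimate $f$ by exponential tilting, that is, by the saddle point method of \cite{Daniels}, with constants uniform in all variables. We then integrate by Laplace's method. The bounds \eqref{gauss} are used for bounded $R$ and to obtain a Harnack inequality, which lets us stay at distance of order $1/R$ from the boundary.

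\medskip
The paper is organized as follows. Section \ref{sec model} contains the reduction to \eqref{model} and the Harnack inequality. In Section \ref{sec profile} we show that $\mathcal E$ is stable under small perturbations. The formula for $p$ is proved in Section \ref{sec formula}. We estimate $f$ in Section \ref{sec density} and its Gaussian averages in Section \ref{sec Q}. Section \ref{sec main} contains the main theorems and their consequences. Some elementary inequalities are collected in the Appendix.

\bigskip
\noindent\textbf{Notation.} We write $F\lesssim G$ if $F\le CG$, and $F\simeq G$ if $F\lesssim G\lesssim F$. The positive constants $C,\eps$ may change from line to line. They depend on $N,c,\beta$ and on auxiliary constants already fixed. We use $a^+=\max\{a,0\}$, $a\wedge b=\min\{a,b\}$ and
\[
\nu=c+2>1,\qquad b=c\beta,\qquad \rho=\sqrt{y_1y_2},\qquad g_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad g=g_1 .
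\]
Thus $\rho\le\sigma/2$, $b=\nu\beta_1$, $|\beta_1|\le\beta$ and $S_0=(y_1-y_2)^2/4=\sigma^2/4-\rho^2$.

\section{The model operator and a Harnack inequality}\label{sec model}
The operator \eqref{general} is associated in $L^2(y^{c/\gamma}dz)$ with the form
\[
\mathfrak a(u,w)=\int_{\R^{N+1}_+}(\mathsf M\nabla u)\cdot\nabla\overline w\;y^{c/\gamma}dz,\qquad u,w\in H^1(y^{c/\gamma}dz).
\]
Here $\mathsf M$ is a real matrix with symmetric part $A$ and last row $\gamma v_0$. Two such matrices differ by an antisymmetric block in the tangential variables, which does not contribute to $\mathfrak a$. This description is invariant under linear automorphisms of the half-space, so it gives the realization of \cite[Sections 3 and 4]{NS}.

Choose a linear map $T$ with $TAT^t=I$ such that the last coordinate of $Tz$ is $y/\sqrt\gamma$. Then $\sqrt\gamma\,Tv_0=(\beta e,1)$ for some unit vector $e$, and $T$ transforms \eqref{general} into \eqref{model} with $c/\gamma$ in place of $c$. Hence the kernel $p_{\mathcal L}$ of \eqref{general} with respect to $y^{c/\gamma}dz$ satisfies
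\begin{equation}\label{transfer}
p_{\mathcal L}(t,z_1,z_2)=C\,p(t,Tz_1,Tz_2).
\end{equation}

The tangential variables orthogonal to $e$ split off from \eqref{model} and contribute a Gauss--Weierstrass kernel. Until Theorem \ref{main} we therefore assume $N=1$ and $x=x_2-x_1$. The form is then
\begin{equation}\label{form}
\mathfrak a(u,w)=\int_{\R^2_+}\Big(\nabla u\cdot\nabla\overline w+\beta\left(D_xu\,D_y\overline w-D_yu\,D_x\overline w\right)\Big)y^c\,dz .
\end{equation}
We use the following known facts.

\begin{teo}[{\cite[Theorems 5.7, 7.16 and Remark 7.4]{NS}}]\label{known}
The kernel $p$ is continuous and
$p(t,z_1,z_2)=t^{-\frac{N+1+c}2}p(1,z_1/\sqrt t,z_2/\sqrt t)$.
It satisfies \eqref{gauss}. After a change of the constants, $\mathcal V$ may be replaced there by $t^{\frac{N+1}2}(y_i+\sqrt t)^c$, for $i=1$ or $i=2$.
\end{teo}

The next lemma is a simple instance of the principle that two-sided Gaussian bounds imply Harnack inequalities \cite{FS}.

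\begin{lem}\label{harnack}
There is $k_0>0$ such that, for every $K>0$,
\[
p(t,z_1,z_2)\le C_K\,p(t+k_0h^2,z_1',z_2')\qquad\text{if } t>h^2,\quad |z_i-z_i'|\le Kh .
\]
\end{lem}
\begin{proof}
Let $k_1=2k_+/k_-$. Since $|z_1-z|^2\ge\frac12|z_1'-z|^2-K^2h^2$, Theorem \ref{known} with $i=2$ gives $p(h^2,z_1,z)\le C_K\,p(k_1h^2,z_1',z)$ for all $z$. We integrate against $p(t-h^2,z,z_2)y^cdz$ and then argue in the same way in the second variable. This gives the claim with $k_0=2(k_1-1)$.
\end{proof}

\section{Stability of the function $\mathcal E$}\label{sec profile}
We shall use repeatedly that $\int_0^1l^{-2}=(l(0)l(1))^{-1}$ for a positive affine function $l$. If $\hat l$ is the denominator in the second line of \eqref{action}, then $\hat l(0)\hat l(1)\simeq1+\rho^2$. In particular
\begin{equation}\label{Sneg}
S_0-C|q|\le S_q\le S_0,\qquad q<0 .
\end{equation}

\begin{lem}\label{lem action}
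For $q\ge0$ and $0<\ell\le1$ one has, with an absolute constant $C$,
\begin{gather}
S_0\le S_q\le S_0+Cq^{2/3},\label{Spos}\\
0\le S_q(y_1,y_2)-S_q(y_1+\ell,y_2+\ell)\le C\big(\sqrt{q\ell}+H\ell\big).\label{Sshift}
\end{gather}
\end{lem}
\begin{proof}
For \eqref{Spos}, add $q^{1/3}(\tau(1-\tau))^{2/3}$ to the affine path. The first inequality in \eqref{Sshift} follows by translating paths.

For the second one let $h=\frac14\min\{\ell^{3/2}q^{-1/2},\ell/H\}$. Take an almost optimal path from $y_1+\ell$ to $y_2+\ell$. Its action is $O(H^2)$ by \eqref{Spos}, so running it on $[h,1-h]$ costs an additional $O(hH^2)$. Complete it by $y_1+\ell(\tau/h)^{2/3}$ on $[0,h]$, and similarly on $[1-h,1]$. These two arcs cost $O(\ell^2/h+qh/\ell)$, and the claim follows.
\end{proof}

\begin{lem}\label{stable}
Fix $K>0$ and let $R$ be large. If $0\le\ell\le K/R$ and $|r-1|\le K/R^2$, then
\[
\mathcal E\big(rx,r(y_1+\ell),r(y_2+\ell)\big)\simeq\mathcal E(x,y_1,y_2).
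\]
\end{lem}
\begin{proof}
The sign of $x$ is preserved and each variable changes by $O(1/R)$. Hence $R$, $P$, $H$ and $1+(\sigma-\beta_jx)^+$ change by bounded factors, while $x^2$, $S_0$ and $d_j^2$ change by $O(1)$. If $\beta_jx>0$, then $\vartheta_j$ differs from $1$ only where $\sigma\simeq R$, so $\vartheta_j\log R$ changes by $O(1)$.

It remains to consider $S_q$. For $q\ge0$ the translation is controlled by \eqref{Sshift}. The dilation multiplies the kinetic term in \eqref{action} by $r^2$ and preserves the other term, and $S_q\lesssim R^2$. For $q<0$ the function $\hat l$ is replaced by some $\hat l_1=\hat l+O(1/R)$. The integral in \eqref{action} then changes by at most $CR^{-1}\int_0^1(\hat l\,\hat l_1)^{-1}\lesssim R^{-1}$, and $|q|\lesssim R$.
\end{proof}

\section{A representation formula for the kernel}\label{sec formula}
For $\zeta>-\pi^2$ we set
\begin{equation}\label{chipsi}
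\begin{aligned}
\chi(\zeta)&=\sqrt\zeta\coth\sqrt\zeta=1+2\sum_{j\ge1}\frac{\zeta}{\zeta+\pi^2j^2},\\
\psi(\zeta)&=\frac{\sqrt\zeta}{\sinh\sqrt\zeta}=\prod_{j\ge1}\frac{\pi^2j^2}{\zeta+\pi^2j^2}=1+2\sum_{j\ge1}\frac{(-1)^j\zeta}{\zeta+\pi^2j^2}.
\end{aligned}
\end{equation}
We also need the entire function
\[
\phi(w)=\sum_{n\ge0}\frac{w^{2n}}{(n+1)!\,\Gamma(n+c+1)},\qquad w^{1-c}I_{c-1}(2w)=\frac1{\Gamma(c)}+w^2\phi(w).
\]
Its coefficients are positive because $c>-1$. By the asymptotics of the Bessel function $I_{c-1}$,
\begin{equation}\label{phi}
\phi(w)\simeq(1+w)^{\frac12-\nu}e^{2w},\qquad w\ge0 .
\end{equation}
For $s,\sigma>0$, $0\le\rho\le\sigma/2$ and $\lambda>-\pi^2/s^2$ we define
\begin{equation}\label{F}
F(\lambda,s;\sigma,\rho)=\mu^\nu e^{-\sigma\chi(\lambda s^2)/s}\,\phi(\rho\mu),\qquad \mu=\frac{\psi(\lambda s^2)}s=\frac{\sqrt\lambda}{\sinh (s\sqrt\lambda)} .
\end{equation}

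By \eqref{chipsi}, the positive powers of $\mu$ and the function $e^{-\sigma\chi(\lambda s^2)/s}$ are constant multiples of Laplace transforms, in $\lambda$, of infinitely divisible laws on $[0,\infty)$. Hence $\phi(\rho\mu)$ and $F$ are Laplace transforms of positive measures. Moreover $F$ is integrable on vertical lines, by Lemma \ref{appendix}(iii) and $\nu>1$. Therefore
\[
F(\lambda,s;\sigma,\rho)=\int_0^\infty e^{-\lambda t}f_t(s;\sigma,\rho)\,dt
\]
with a function $f_t\ge0$ which is continuous in all variables and nondecreasing in $\rho$. We set
\[
Q_t(x,\sigma,\rho)=\int_0^\infty g_t(x-bs)f_t(s;\sigma,\rho)\,ds,\qquad f=f_1,\qquad Q=Q_1 .
\]

\begin{prop}\label{formula}
If $c\ne0$, then for almost every $(x,y_1,y_2)$
\begin{equation}\label{rep}
p(1,z_1,z_2)=\rho^2Q(x,\sigma,\rho)+p^0,\qquad p^0=\int_0^\infty(\sigma+\ell)\,Q(x-\beta\ell,\sigma+\ell,0)\,d\ell .
\end{equation}
If $c=0$, one has the classical formula
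\begin{equation}\label{rep0}
p(1,z_1,z_2)=g(x)g(y_1-y_2)\big(1-e^{-\rho^2}\big)+\int_0^\infty(\sigma+\ell)g(\sigma+\ell)g(x-\beta\ell)\,d\ell .
\end{equation}
\end{prop}
\begin{proof}
Let $\lambda>0$, $\xi\in\R$, $k=\sqrt{\lambda+\xi^2}$, $\kappa=i\beta\xi$ and
\[
G(y_1,y_2)=\int_0^\infty\!\!\int_\R e^{-\lambda t+i\xi x}p(t,z_1,z_2)\,dx\,dt .
\]
Taking the Fourier transform in \eqref{form}, we see that $G$ is the Green function, with respect to $y^cdy$, of the coercive form
\[
\int_0^\infty\big(u'\overline w'+k^2u\overline w+\kappa(u\overline w'+u'\overline w)\big)y^cdy,\qquad u,w\in H^1(y^cdy).
\]
The corresponding equation and boundary condition are
\[
u''+\frac cy(u'+\kappa u)-k^2u=0,\qquad \lim_{y\to0}y^c(u'+\kappa u)=0 .
\]
If $c=0$, then $G=\frac1{2k}\big(e^{-k|y_1-y_2|}-e^{-k\sigma}\big)+\int_0^\infty e^{\kappa\ell-k(\sigma+\ell)}d\ell$, which gives \eqref{rep0}.

Let $c\ne0$ and $\alpha=\frac c2(1-\kappa/k)$, so that $\alpha\neq0$ and $\Rp\alpha>-\frac12$. We use the Kummer functions ${}_1F_1$ and $U$, see \cite[Chapter 13]{NIST}. The solution $u_0=e^{-ky}{}_1F_1(\alpha,c,2ky)$ is smooth at $0$ and $u_0'+\kappa u_0=O(y)$, so it satisfies the boundary condition. The solution $u_\infty=e^{-ky}U(\alpha,c,2ky)$ decays at infinity, and $y^c(u_0'u_\infty-u_0u_\infty')=(2k)^{1-c}\Gamma(c)/\Gamma(\alpha)$. Thus $G$ is symmetric in $y_1,y_2$, and for $y_1>y_2$ and $r_i=2ky_i$
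\[
G=(2k)^{c-1}e^{-k\sigma}\,\Pi,\qquad \Pi=\frac{\Gamma(\alpha)}{\Gamma(c)}\,{}_1F_1(\alpha,c,r_2)\,U(\alpha,c,r_1).
\]

Put $w^2=r_1r_2\tau(1+\tau)$. Written in terms of Kummer functions, the product formula \cite[6.669.4]{GR} states that for $\Rp\alpha>0$ and $c>1$
\[
\Pi=\int_0^\infty e^{-(r_1+r_2)\tau}\tau^{\alpha-1}(1+\tau)^{c-\alpha-1}\,w^{1-c}I_{c-1}(2w)\,d\tau .
\]
Since $\Gamma(\alpha)U(\alpha,c,r)=\int_0^\infty e^{-r\tau}\tau^{\alpha-1}(1+\tau)^{c-\alpha-1}d\tau$, this means that
\[
\Pi=\frac{\Gamma(\alpha)}{\Gamma(c)}U(\alpha,c,2k\sigma)+\int_0^\infty e^{-2k\sigma\tau}\tau^{\alpha-1}(1+\tau)^{c-\alpha-1}\,w^2\phi(w)\,d\tau .
\]
The last integral is holomorphic for $\Rp\alpha>-1$ and $c\in\C$, because $w^2=O(\tau)$ at $0$ and $2\sqrt{r_1r_2}<r_1+r_2$. So the identity extends to our values of $\alpha$ and $c$. Accordingly we write $G=G^0+G^1$.

Substitute $\tau=(e^{2ks}-1)^{-1}$. Then $1+2\tau=\coth ks$, $4\tau(1+\tau)=\sinh^{-2}ks$ and $d\tau=-2k\tau(1+\tau)ds$, and we get
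\[
G^1=\rho^2\int_0^\infty e^{c\kappa s}F(k^2,s;\sigma,\rho)\,ds .
\]
For $G^0$ we use $\partial_rU(\alpha,c,r)=-\alpha U(\alpha+1,c+1,r)$ and the contiguous relation
\[
U(\alpha,c,r)+c\,U(\alpha+1,c+1,r)=r\,U(\alpha+1,c+2,r).
\]
As $k-\kappa=2k\alpha/c$, these identities and the same substitution give
\begin{align*}
-(\partial_\sigma+\kappa)G^0&=\sigma\,(2k)^{c+1}e^{-k\sigma}\frac{\Gamma(\alpha+1)}{\Gamma(c+1)}U(\alpha+1,c+2,2k\sigma)\\
&=\sigma\int_0^\infty e^{c\kappa s}F(k^2,s;\sigma,0)\,ds .
\end{align*}
Since $G^0\to0$ as $\sigma\to\infty$, it follows that
\[
G^0=\int_0^\infty\!\!\int_0^\infty(\sigma+\ell)\,e^{\kappa\ell+c\kappa s}F(k^2,s;\sigma+\ell,0)\,ds\,d\ell .
\]

Thus $G$ is the Fourier--Laplace transform of the right-hand side of \eqref{rep}, written with $Q_t$ in place of $Q$. Fubini's theorem applies by positivity and by the case $\xi=0$. The two functions therefore agree for almost every $(t,x,y_1,y_2)$. They have the same parabolic homogeneity, so we may take $t=1$.
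\end{proof}

\begin{lem}\label{mass}
One has $\int_0^\infty f(s;\sigma,\rho)\,ds\lesssim e^{\rho^2-\sigma^2/4}\le1$.
\end{lem}
\begin{proof}
Let $a>0$ and $\lambda=k^2>0$. The substitution $u=\coth ks$ and two standard integral representations of the Macdonald function $K_{(a-1)/2}$ give
\begin{align*}
\int_0^\infty\mu^ae^{-\sigma k\coth ks}ds&=k^{a-1}\int_1^\infty(u^2-1)^{\frac a2-1}e^{-k\sigma u}du\\
&=\frac{\Gamma(a/2)}{2\sqrt\pi}\int_0^\infty e^{-\lambda t}\,t^{-\frac{a+1}2}e^{-\frac{\sigma^2}{4t}}dt .
\end{align*}
Taking $a=\nu+2n$ and summing, we obtain $\int f_t\,ds$ for almost every $t$. By Fatou's lemma
\[
\int_0^\infty f\,ds\le\frac{e^{-\sigma^2/4}}{2\sqrt\pi}\sum_{n\ge0}\frac{\Gamma(n+\nu/2)\,\rho^{2n}}{(n+1)!\,\Gamma(n+\nu-1)}\lesssim e^{-\sigma^2/4}\sum_{n\ge0}\frac{\rho^{2n}}{n!}.\qedhere
\]
\end{proof}

\section{Estimates for the density $f$}\label{sec density}
In this section the constants depend only on $c$, and we write $f(s)$ for $f(s;\sigma,\rho)$. Let
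\[
\Psi=\sigma\chi-2\rho\psi .
\]
By Lemma \ref{appendix}(i), $\Psi'$ decreases from $\infty$ to $0$ on $(-\pi^2,\infty)$. So there is a unique $\zeta=\zeta(s)$ with $s\Psi'(\zeta)=1$. We introduce the following functions of $s$:
\begin{gather*}
\delta=\zeta+\pi^2,\qquad \Lambda=\frac\delta{s^2},\qquad m=\frac{\psi(\zeta)}s,\qquad \eta=\sigma+\frac1s,\\
J=\frac{\Psi(\zeta)}s-\frac\zeta{s^2}=\max_{\lambda>-\pi^2/s^2}\Big(\frac{\Psi(\lambda s^2)}s-\lambda\Big),\qquad
\mathcal A=\Lambda^{\frac12}m^\nu(1+\rho m)^{\frac12-\nu}.
\end{gather*}
By Lemma \ref{appendix}(i) again, $s\sigma(\delta^{-2}+\delta^{-1/2})\simeq1$. Hence
\begin{equation}\label{sizes}
\begin{gathered}
\delta\simeq(s\sigma)^{\frac12}+(s\sigma)^2,\qquad 1+\sqrt\delta\simeq s\eta,\\
\Lambda\simeq\frac\sigma s\big(\delta^{-1}+\delta^{\frac12}\big)\simeq\sigma^{\frac12}\eta^{\frac32}.
\end{gathered}
\end{equation}
Differentiating $s\Psi'(\zeta)=1$ and using Lemma \ref{appendix}(i), (ii), we also get
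\begin{equation}\label{derivs}
\zeta'\simeq\frac\delta s,\qquad -\frac{m'}m\simeq\eta,\qquad \frac{|\mathcal A'|}{\mathcal A}\lesssim\eta .
\end{equation}

\begin{prop}\label{LLT}
For all $s>0$ one has $f(s)\lesssim\mathcal Ae^{-J}$. There is $\Lambda_0$ such that $f(s)\simeq\mathcal Ae^{-J}$ whenever $s\le1$ and $\Lambda\ge\Lambda_0$.
\end{prop}
\begin{proof}
Fix $s$ and $\lambda=\zeta/s^2$. Let $X$ be a random variable with density $t\mapsto e^{-\lambda t}f_t(s)/F(\lambda)$. By \eqref{phi},
\begin{equation}\label{tilt}
e^{\lambda'}F(\lambda')\simeq\mu^\nu(1+\rho\mu)^{\frac12-\nu}\exp\Big(\lambda'-\frac{\Psi(\lambda's^2)}s\Big),\qquad\lambda'>-\frac{\pi^2}{s^2},
\end{equation}
where $\mu$ is evaluated at $\lambda'$. It therefore suffices to compare the density of $X$ at $1$ with $\sqrt\Lambda$.

Write $X=X_0+X_1$ with independent summands, where $X_1$ corresponds to the factor $\phi(\rho\mu)$ in \eqref{F} and $X_0$ to the remaining factors. By Lemma \ref{appendix}(iii) and \eqref{sizes},
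\begin{equation}\label{char}
|\E e^{i\xi X_0}|\le\Big(1+\frac{\xi^2}{\Lambda^2}\Big)^{-\nu/2}\exp\Big(-\eps\min\Big\{\frac{\xi^2}\Lambda,\Lambda\Big\}\Big).
\end{equation}
Since $\nu>1$, the integral of \eqref{char} is at most $C(\sqrt\Lambda+\Lambda e^{-\eps\Lambda})\lesssim\sqrt\Lambda$. This bounds the density of $X_0$, hence that of $X$, and proves the upper estimate.

Now let $s\le1$ and $\Lambda\ge4$, so that $1+\sqrt\delta\lesssim\sqrt\Lambda$. By Lemma \ref{appendix}(i), (ii) and \eqref{sizes}, the second and third cumulants of $X_0$ are comparable to $\Lambda^{-1}$ and $\Lambda^{-2}$. The variable $X_0$ is infinitely divisible with positive jumps, so its third cumulant is the absolute third moment of its L\'evy measure. The characteristic function of the standardized $X_0$ is therefore $\exp(-\xi^2/2+O(|\xi|^3\Lambda^{-1/2}))$. By \eqref{char} and Fourier inversion, its density tends uniformly to the standard Gaussian density as $\Lambda\to\infty$, uniformly in $s,\sigma,\rho$.

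Take $\lambda'=\lambda\pm\sqrt\Lambda$ in \eqref{tilt}. This moves $\zeta$ by $\delta/\sqrt\Lambda\le\delta/2$. So $\log\mu$ changes by $O((1+\sqrt\delta)/\sqrt\Lambda)=O(1)$. The exponent in \eqref{tilt} is stationary at $\lambda$ and has second derivative $O(1/\Lambda)$ in this range, so it too changes by $O(1)$. Therefore
\[
\E\, e^{\pm\sqrt\Lambda(X-1)}\le C .
\]
By Chebyshev's inequality, with probability at least $\frac12$ both $|X-1|$ and $|X_0-\E X_0|$ are at most $C\Lambda^{-1/2}$. On this event $|1-X_1-\E X_0|\le2C\Lambda^{-1/2}$. The density of $X$ at $1$ is the expectation of the density of $X_0$ at $1-X_1$. Hence it is at least $\eps\sqrt\Lambda$ when $\Lambda$ is large.
\end{proof}

For large $s$ there is a simpler estimate.

\begin{prop}\label{tail}
There is $C_1$ with the following property. If $r=\sigma+\nu s\ge C_1$ and $e^{rs}\ge C_1(1+r\sigma+r^2\rho^2)$, then $f(s)\simeq r^{\nu+1}e^{-r^2/4}$.
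\end{prop}
\begin{proof}
For $\Rp k\ge r/2$ and $w=e^{-2ks}$ we have $|w|\le e^{-rs}\le\frac12$ and
\[
F(k^2)=\phi(0)(2k)^\nu e^{-kr}B(k),\qquad B(k)=(1-w)^{-\nu}e^{-\frac{2k\sigma w}{1-w}}\,\frac{\phi(\rho\mu)}{\phi(0)},
\]
where $\mu^2=4k^2w(1-w)^{-2}$. The Laplace inversion formula gives $f(s)$ as the integral of $(\pi i)^{-1}ke^{k^2}F(k^2)$ over the hyperbola $\Rp k^2=r^2/4$. The function $B$ is bounded for $|\arg k|\le\pi/3$ and grows at most exponentially elsewhere, where $|e^{k^2}|\le e^{-|k|^2/2}$. So the path can be moved to the line $k=r/2+i\xi$:
\[
f(s)=\frac{\phi(0)}{2\pi}\,r^{\nu+1}e^{-r^2/4}\int_\R e^{-\xi^2}\Big(1+\frac{2i\xi}r\Big)^{\nu+1}B\Big(\frac r2+i\xi\Big)d\xi .
\]
We have $|\phi(z)/\phi(0)-1|\le e^{C|z|^2}-1$ and $|k|\le r(1+|\xi|)$ on this line. The hypothesis then gives $|B-1|\le e^{C(1+\xi^2)/C_1}-1$. Hence the last integral tends to $\sqrt\pi$, uniformly, as $C_1\to\infty$.
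\end{proof}

We now describe $J$ when $\rho>0$. Write $\{y_1,y_2\}=\{\rho e^{\theta},\rho e^{-\theta}\}$ with $\theta\ge0$, and let
\begin{equation}\label{sstar}
s_*=\int_0^1\frac{d\tau}{(1-\tau)y_1+\tau y_2}=\frac\theta{\rho\sinh\theta} .
\end{equation}
Then
\begin{equation}\label{sstar2}
2\le\sigma s_*=2\theta\coth\theta=2\log\frac\sigma\rho+O(1).
\end{equation}

\begin{lem}\label{geometry}
Let $\rho>0$.
\begin{itemize}
\item[(i)] $J(s_*)=S_0$, $m(s_*)=\rho$, and $J'(s)$ has the sign of $s-s_*$.
\item[(ii)] There is $\eps_0\in(0,\frac12)$ such that $J''\simeq\sigma m^2\eta$ on $(0,s^*]$, where $s^*=s_*+\eps_0/\sigma$. Consequently
\begin{equation}\label{Jm}
J'(s')-J'(s)\simeq\sigma\big(m(s)^2-m(s')^2\big),\qquad 0<s<s'\le s^* .
\end{equation}
\item[(iii)] $S_q=\min_{s>0}\,(J(s)+qs)$ for $q\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We have
\[
\Psi(u^2)=2\rho u\Big(\sinh\theta+\frac{\cosh(u-\theta)-1}{\sinh u}\Big).
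\]
It follows that $\zeta(s_*)=\theta^2$, which gives the values of $J$ and $m$ at $s_*$. The case $\theta=0$ follows by continuity. Differentiating the maximum which defines $J$, we find
\[
J'=-m^2Z,\qquad Z=\sigma-2\rho\cosh\sqrt\zeta .
\]
The function $Z$ vanishes at $s_*$, and $Z'=-\rho\zeta'/\psi(\zeta)<0$.

(ii) We have $J''=m^2(-2Zm'/m-Z')$, and we use \eqref{sizes} and \eqref{derivs}. If $\zeta\le-1$, then $Z\simeq\sigma$ and $0\le-Z'\lesssim\sigma\eta$. If $\zeta\ge-1$, then $\psi\cosh\sqrt\zeta=\chi\simeq\sqrt\delta$, and so
\[
-Z'\simeq\eta\,(\sigma-Z).
\]
In both cases $J''\simeq\sigma m^2\eta$ as long as $Z\ge-\eps\sigma$ for a small fixed $\eps$. For $s\ge s_*$ we have $\eta\simeq\sigma$. By the last display the condition $Z\ge-\eps\sigma$ then holds up to $s_*+\eps_0/\sigma$. Finally \eqref{Jm} follows from $-(m^2)'\simeq m^2\eta$.

(iii) We use Levi-Civita's regularization of the Kepler problem. Given a positive path $\omega$ on $[0,1]$, put $s=\int_0^1\omega^{-1}$ and regard $w=\sqrt\omega$ as a function of the new time $\int_0^\tau\omega^{-1}\in[0,s]$. Then
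\[
\frac14\int_0^1\dot\omega^2=\int_0^sw'^2,\qquad \int_0^sw^2=1,\qquad w(0)=\sqrt{y_1},\quad w(s)=\sqrt{y_2},
\]
and every positive $w\in H^1(0,s)$ satisfying the last three conditions arises in this way. For $\lambda=k^2>-\pi^2/s^2$, the minimum of $\int_0^s(w'^2+\lambda w^2)$ with these boundary values is $\Psi(\lambda s^2)/s$. It is attained at the positive function
\[
w(r)=\frac{\sqrt{y_1}\sinh k(s-r)+\sqrt{y_2}\sinh kr}{\sinh ks},
\]
for which $\int_0^sw^2=s\Psi'(\lambda s^2)$. Choosing $\lambda=\zeta(s)/s^2$, we see that $J(s)$ is the minimum of $\frac14\int_0^1\dot\omega^2$ under the constraint $\int_0^1\omega^{-1}=s$. Thus $S_q=\inf_s(J(s)+qs)$. The infimum is attained because, by \eqref{Jm}, $J'\to-\infty$ as $s\to0$.
\end{proof}

\section{Estimates for the function $Q$}\label{sec Q}
Throughout this section $c\ne0$ and $\beta>0$. Observe that
\begin{equation}\label{gq}
g(x-bs)=g(x)\,e^{-qs-b^2s^2/4},\qquad -2q=\nu\beta_1x .
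\end{equation}
For $\rho>0$ let $s_0\in(0,s_*]$ be the solution of $J'(s_0)=-q^+$, and put
\[
u(s)=\mathcal A(s)e^{-J(s)-qs},\qquad
\mathcal K=\rho^{-\nu}\Big(1+\frac{q^+}{H\rho^2}\Big)^{-1/4}e^{-J(s_0)-qs_0}.
\]
By Proposition \ref{LLT} we have $e^{-qs}f(s)\lesssim u(s)$.

\begin{lem}\label{laplace}
There is $K_0$, and for each $K>0$ there is $\rho_0\ge2$, with the following property. Assume one of the conditions
\begin{itemize}
\item[(A)] $|q|\le K\sigma$ and $\rho\ge\rho_0$;
\item[(B)] $q\ge K_0(1+\sigma)$ and $y_1,y_2\ge K_0/q$.
\end{itemize}
Then $\rho^2g(x)\mathcal K\simeq D$ and
\[
\int_0^{s^*}u\,ds\lesssim\mathcal K\lesssim\int_0^1e^{-qs}f(s)\,ds .
\]
In case (A) one also has $u(s^*)\lesssim\sigma e^{-\eps\rho^2}\mathcal K$ and $s_*-s_0\lesssim1/\sigma$. In case (B) one also has $\int_0^\infty u\,ds\lesssim\mathcal K$.
\end{lem}
\begin{proof}
In both cases $y_i\gtrsim1/R$, so $P\simeq\rho^2$. If $q\ge0$, then $J(s_0)+qs_0=S_q$ by Lemma \ref{geometry}. If $q<0$, then $s_0=s_*$, and by \eqref{action} and \eqref{sstar} the two quantities differ by at most $|q|/(\sigma\rho^2)\le K$. This proves that $\rho^2g(x)\mathcal K\simeq D$.

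\smallskip
\emph{The size of the parameters at $s_0$.} Let $m_0=m(s_0)$, $\eta_0=\eta(s_0)$ and $\Theta=\sigma m_0^2/\eta_0$. By \eqref{Jm} with $s'=s_*$,
\[
\sigma m_0^2\simeq\sigma\rho^2+q^+ .
\]
If $s_0\sigma\le1$, then $\psi\simeq1/\delta$ and \eqref{sizes} gives $\sigma m_0^2\simeq s_0^{-3}$. If $s_0\sigma\ge1$, then $m_0\lesssim\sigma$, hence $q^+\lesssim\sigma^3$. In either case
\begin{equation}\label{eta0}
\eta_0\simeq\sigma+(q^+)^{1/3},
\end{equation}
and this is comparable to $H$ under (A) or (B).

In case (A) we get $m_0\simeq\rho=m(s_*)$, so that $s_*-s_0\lesssim1/\sigma$ by \eqref{derivs}. Moreover $\Theta\simeq\rho^2$, $\Lambda(s_0)\simeq\sigma^2$ and $s_0\lesssim\sigma^{-1}\log\sigma$, where $\sigma\ge2\rho_0$. In case (B) we get
\[
\Theta\gtrsim\frac qH\gtrsim K_0^{2/3},\qquad \Lambda(s_0)\gtrsim(\sigma q)^{1/2}\ge K_0^{1/2},\qquad \rho^2m_0^2\gtrsim\frac{q\rho^2}\sigma\ge\frac{K_0}2 .
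\]
Also $qs_0\le S_q-S_0\lesssim q^{2/3}$ by \eqref{Spos}. So in both cases $\rho m_0\gtrsim1$, and by the choice of $\rho_0$ and $K_0$ we can make $\Theta$, $\Lambda(s_0)$ and $1/s_0$ as large as we like. By \eqref{sizes},
\[
\frac{\mathcal A(s_0)}{\eta_0\sqrt\Theta}\simeq\rho^{-\nu}\Big(\frac{\sigma m_0^2}{H\rho^2}\Big)^{-1/4}\simeq\rho^{-\nu}\Big(\frac\sigma H+\frac{q^+}{H\rho^2}\Big)^{-1/4}.
\]
Either $\sigma\ge(q^+)^{1/3}$, and then $\sigma\simeq H$, or else $q^+\gtrsim H\rho^2$. Hence $\sigma/H$ can be replaced by $1$ here, and
\begin{equation}\label{peak}
u(s_0)\simeq\eta_0\sqrt\Theta\,\mathcal K .
\end{equation}

\emph{The integrals.} By \eqref{derivs},
\[
-(\log u)'(s)=J'(s)-J'(s_0)+O(\eta(s)).
\]
The interval $|s-s_0|\le\eps_0/\eta_0$ is contained in $[s_0/2,s^*\wedge1]$. On it $\eta\simeq\eta_0$, $m\simeq m_0$, $\Lambda\simeq\Lambda(s_0)$ and $J''\simeq\Theta\eta_0^2$. Therefore on this interval
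\[
u(s_0)\,e^{-C\Theta\eta_0^2(s-s_0)^2}\lesssim u(s)\lesssim u(s_0)\,e^{-\eps\Theta\eta_0^2(s-s_0)^2},
\]
and $e^{-qs}f\simeq u$ by Proposition \ref{LLT}. By \eqref{peak}, the integrals of $u$ and of $e^{-qs}f$ over this interval are comparable to $\mathcal K$.

In the rest of $(0,s^*]$ we have $|\log(m/m_0)|\gtrsim1$. The function $m^2/\eta=m\,\psi(\zeta)/(1+s\sigma)$ is decreasing, so \eqref{Jm} gives
\[
|J'(s)-J'(s_0)|\gtrsim\sigma\max\{m,m_0\}^2\ge\Theta\max\{\eta,\eta_0\}.
\]
As $\Theta$ is large, $u$ decays there, away from $s_0$, at an exponential rate of at least $\eps\Theta\eta_0$. This proves that $\int_0^{s^*}u\lesssim\mathcal K$ and $u(s^*)\lesssim He^{-\eps\Theta}\mathcal K$.

Finally, in case (B) and for $s\ge s^*$, we have $J'\ge0$ and $\eta\le2\sigma$. Hence $-(\log u)'\ge q-C\sigma\gtrsim H$, and $\int_{s^*}^\infty u\lesssim\mathcal K$.
\end{proof}

From now on we fix three constants, in this order. First, $M\ge\max\{\beta,2/|\beta_1|\}$ is large in terms of $c$ and $\beta$. Then $L\geq 1$ and $R_0$ are large in terms of $c$, $\beta$ and $M$.

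\begin{prop}\label{Qest}
Let $R\ge R_0$.
\begin{itemize}
\item[(i)] If $|x|\le M\sigma$ or $\beta_1x>0$, then $Q(x,\sigma,0)\simeq\widetilde W_1$. In the remaining case $Q(x,\sigma,0)\lesssim e^{-d_1^2/4}$.
\item[(ii)] If $y_1,y_2\ge L/R$, then $\rho^2Q(x,\sigma,\rho)\simeq D+PW_1$.
\end{itemize}
\end{prop}
\begin{proof}
Note that $P\simeq\rho^2$ in (ii). With $\ell=\nu s$ and $r=\sigma+\ell$ we have
\begin{equation}\label{square}
r^2+(x-bs)^2=x^2+\sigma^2+2(\sigma-\beta_1x)\ell+(1+\beta_1^2)\ell^2 .
\end{equation}
The minimum of \eqref{square} over $\ell\ge0$ is $d_1^2$. We distinguish three regions.

\smallskip
\emph{Region 1: $|x|\le M\sigma$.} Here $\sigma\simeq R$ is large. We apply Lemma \ref{laplace}(A) with $K=|b|M/2$. If $C_2$ is large, Proposition \ref{tail} applies for
\[
s\ge s_1(\rho):=\frac{2\log(\sigma(1+\rho))+C_2}\sigma .
\]
Consider
\[
\mathcal T=\int_{s_1(0)}^\infty r^{\nu+1}e^{-r^2/4}g(x-bs)\,ds .
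\]
By \eqref{square}, $\mathcal T\simeq\sigma^{\nu+1}e^{-d_1^2/4}$ if $\beta_1x\ge\sigma$, and
\[
\mathcal T\simeq\frac{\sigma^{\nu+1}\,\sigma^{-\nu(1-\beta_1x/\sigma)}}{1+\sigma-\beta_1x}\,e^{-(x^2+\sigma^2)/4}\qquad\text{if }\beta_1x\le\sigma .
\]
In other words $\mathcal T\simeq\widetilde W_1$. Since $f$ is nondecreasing in $\rho$,
\[
Q(x,\sigma,\rho)\ge Q(x,\sigma,0)\gtrsim\widetilde W_1 .
\]

Let $\rho\ge\rho_0$. By \eqref{sstar2}, $s_1(\rho)-s_*\le C\sigma^{-1}\log\rho$. For $s\ge s^*$ we have $(\log u)'\le C\sigma$. So the integral of $u$ over $s^*\le s\le s_1(\rho)$ is at most $\rho^Cu(s^*)/\sigma\lesssim\mathcal K$. The values $s\ge s_1(\rho)$ contribute at most $C\mathcal T$ to $Q$. With \eqref{gq} and Lemma \ref{laplace} this yields
\begin{equation}\label{cone}
Q(x,\sigma,\rho)\simeq g(x)\mathcal K+\widetilde W_1,\qquad \rho\ge\rho_0 .
\end{equation}

Put $Y=\sigma^{-2q/\sigma}e^{-(x^2+\sigma^2)/4}$. This is the order of the part of $\mathcal T$ over $[s_1(0),s_1(0)+1/\sigma]$, so $Y\lesssim\widetilde W_1$. For $\rho=\rho_0$ we have $\sigma s_0=2\log\sigma+O(1)$ and $J(s_0)\ge\sigma^2/4-\rho_0^2$, whence $g(x)\mathcal K\lesssim Y$. Thus $Q(x,\sigma,0)\le Q(x,\sigma,\rho_0)\lesssim\widetilde W_1$, which proves (i).

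In (ii) we have $\rho^2\ge L\sigma/(2R)\ge\rho_0^2$. If $\beta_1x>0$, the claim is \eqref{cone}. If $\beta_1x\le0$, then $q\ge0$ and $\widetilde W_1\simeq Y$. Moreover $S_q\le S_0+qs_*$ and \eqref{sstar2} give $g(x)\mathcal K\gtrsim\rho^{-\nu}e^{\rho^2}Y\gtrsim Y$. So $\widetilde W_1$ can be dropped from \eqref{cone}, and (ii) follows.

\smallskip
\emph{Region 2: $|x|>M\sigma$ and $\beta_1x>0$.} Here $|x|\simeq R$. Since $M$ is large,
\[
d_1^2=\frac{(x+\beta_1\sigma)^2}{1+\beta_1^2}\le(1-\eps)x^2 .
\]
Proposition \ref{tail} applies for all $s$ larger than a constant $s_2=s_2(c)$. The minimum of \eqref{square} is attained at $\ell=(\beta_1x-\sigma)/(1+\beta_1^2)\simeq R$. Hence the part $s\ge s_2$ of $Q$ is comparable to $R^{\nu+1}e^{-d_1^2/4}=W_1$. By Lemma \ref{mass} the part $s\le s_2$ is at most $Ce^{-x^2/4+C|x|}\lesssim W_1$. Thus $Q\simeq W_1$ for every $\rho\in[0,\sigma/2]$. Finally $D\le R^Ce^{-x^2/4+C|x|}\lesssim PW_1$, by \eqref{Sneg} and $P\ge R^{-2}$.

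\smallskip
\emph{Region 3: $|x|>M\sigma$ and $\beta_1x<0$.} Here $q>0$ and $d_1^2=x^2+\sigma^2$, so (i) follows from \eqref{gq} and Lemma \ref{mass}. Moreover $q\simeq R$, and $q\ge K_0(2+\sigma)$ because $M$ and $R_0$ are large. In (ii) condition (B) holds because $L$ is large. Lemma \ref{laplace} and \eqref{gq} give $\rho^2Q\simeq D$, while $W_1=0$.
\end{proof}

\section{Kernel bounds of exact order}\label{sec main}
It remains to estimate the term $p^0$ in \eqref{rep}. We keep $M$ and $L$, and enlarge $R_0$ when needed.

\begin{prop}\label{p0}
Let $c\ne0$, $\beta>0$, $R\ge R_0$ and $y_1,y_2\ge L/R$. Then $p^0\simeq W_0$ if $x>0$, and $p^0\lesssim\rho^2Q(x,\sigma,\rho)$ if $x\le0$.
\end{prop}
\begin{proof}
Put $x_\ell=x-\beta\ell$, $\sigma_\ell=\sigma+\ell$ and $\Phi(\ell)=\frac14d_1^2(x_\ell,\sigma_\ell)$. The value of $R$ at $(x_\ell,\sigma_\ell)$ is comparable to $R+\ell$, so Proposition \ref{Qest}(i) applies at these points. The function $\Phi$ is $C^1$ and piecewise quadratic, with second derivative
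\[
\frac{1+\beta^2}2\qquad\text{or}\qquad\frac{(\beta-\beta_1)^2}{2(1+\beta_1^2)} .
\]
Since $\beta-\beta_1=2\beta/\nu>0$, it is uniformly convex. We shall also use
\begin{equation}\label{rholow}
\sigma R^{-1}+R^{-2}\lesssim\rho^2 .
\end{equation}

\emph{Case 1: $x>0$.} Let $\ell_*=(\beta x-\sigma)^+/(1+\beta^2)$. At $\ell=\ell_*$ we have $\sigma_\ell\simeq R$ and $\beta x_\ell/\sigma_\ell=\vartheta_0\in(0,1]$. Therefore, for $\ell\ge0$ with $|\ell-\ell_*|\le\sqrt R$,
\[
|x_\ell|\le M\sigma_\ell,\qquad \frac{\nu\beta_1x_\ell}{\sigma_\ell}=c\,\vartheta_0+O(R^{-1/2}),\qquad \sigma_\ell-\beta_1x_\ell\simeq R .
\]
For these $\ell$, Proposition \ref{Qest}(i) gives $\sigma_\ell\, Q(x_\ell,\sigma_\ell,0)\simeq R^{1+c\vartheta_0}e^{-\Phi(\ell)}$, and
\[
4\Phi(\ell)=d_0^2+2(\sigma-\beta x)^+(\ell-\ell_*)+(1+\beta^2)(\ell-\ell_*)^2 .
\]
So this range of $\ell$ contributes an amount comparable to $W_0$. For all $\ell$ the integrand is at most $(R+\ell)^Ce^{-\Phi(\ell)}$. By uniform convexity the other values of $\ell$ contribute at most $R^Ce^{-\eps R}e^{-d_0^2/4}\lesssim W_0$.

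\smallskip
\emph{Case 2: $x\le0$, and $|x|\le M\sigma$ or $c<0$.} Since $M\ge\beta$, the whole ray $(x_\ell,\sigma_\ell)$ lies in the region where $Q(\cdot,\cdot,0)\simeq\widetilde W_1$. There the logarithm of the algebraic factor in \eqref{W} has bounded derivative in $\ell$. Indeed $\vartheta_1$ is bounded, and it differs from $1$ only where $|x_\ell|\le M\sigma_\ell$. Moreover
\[
\Phi'(0)=\frac{\sigma-\beta x}2\quad(\beta_1x\le\sigma),\qquad
\Phi'(0)=\frac{(\beta-\beta_1)(|x|+|\beta_1|\sigma)}{2(1+\beta_1^2)}\quad(\beta_1x>\sigma),
\]
so that $\Phi'(0)\simeq R$. By convexity, \eqref{rholow} and the monotonicity in $\rho$,
\[
p^0\lesssim Q(x,\sigma,0)\int_0^\infty(\sigma+\ell)e^{C\ell-\eps R\ell}d\ell\lesssim\rho^2Q(x,\sigma,\rho).
\]

\emph{Case 3: $x<-M\sigma$ and $c>0$.} We are in Region 3 of the previous proof, so $q\simeq R$ and $Q(x,\sigma,\rho)\simeq g(x)\mathcal K$. Since $g(x-\beta\ell-bs)\le g(x)e^{-q\ell/c-qs}$,
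\[
p^0\le g(x)\int_0^\infty(\sigma+\ell)e^{-q\ell/c}\int_0^\infty e^{-qs}f(s;\sigma+\ell,0)\,ds\,d\ell .
\]
For $\ell\le1$ we replace the last argument $0$ by $\rho_\ell=\sqrt{(y_1+\ell/2)(y_2+\ell/2)}\ge\rho$. We then apply Lemma \ref{laplace}(B) to the points $y_i+\ell/2$, with the same $q$. The algebraic factor of $\mathcal K$ decreases with $\rho$, and $H$ changes by a bounded factor. So by \eqref{Sshift} the inner integral is
\[
\lesssim\mathcal K\exp\big(C\sqrt{q\ell}+CH\ell\big)
\]
with an absolute constant $C$ in the exponent. As $M$ and $R_0$ are large, $CH\le q/(2c)$. Hence the values $\ell\le1$ contribute
\[
\lesssim g(x)\mathcal K\,(\sigma q^{-1}+q^{-2})\lesssim\rho^2g(x)\mathcal K .
\]
By Lemma \ref{mass}, the values $\ell\ge1$ contribute $\lesssim g(x)e^{-q/c-\sigma^2/4}$. This is also $\lesssim\rho^2g(x)\mathcal K$, because $\rho^2\mathcal K\ge q^{-C}e^{-\sigma^2/4-Cq^{2/3}}$ by \eqref{Spos}.
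\end{proof}

We can now prove the main result for the model operator.

\begin{teo}\label{main}
Let $N\ge1$, $c>-1$ and $\beta\ge0$. Then \eqref{mainest} holds for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$, with constants depending only on $N$, $c$ and $\beta$.
\end{teo}
\begin{proof}
We may assume $N=1$ and $t=1$. If $\beta=0$, then $W_0=W_1=0$, $P\simeq1+\rho^2$ and
\[
p=\tfrac12\,g(x)\,\rho^{1-c}I_{\frac{c-1}2}\big(\rho^2/2\big)e^{-(y_1^2+y_2^2)/4}\simeq(1+\rho^2)^{-c/2}e^{-x^2/4-S_0}\simeq D .
\]

Let $\beta>0$, and suppose first that $R>R_0$ and $y_1,y_2>L/R$. If $c\ne0$, Propositions \ref{formula}, \ref{Qest}(ii) and \ref{p0} give $p\simeq\mathcal E$ almost everywhere in this set. Both functions are continuous, except that $\mathcal E$ has a jump at $x=0$ of size at most $(1+P)e^{-\sigma^2/4}\lesssim D$. So the estimate holds everywhere in this set.

If $c=0$ we use \eqref{rep0}. Its first term is comparable to $D$, because $P\simeq\rho^2$. We expand the exponent of the second term as in \eqref{square}, with $\beta$ in place of $\beta_1$. For $x>0$ this term is comparable to $W_0$. For $x\le0$ it is, by \eqref{rholow},
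\[
\lesssim(\sigma R^{-1}+R^{-2})e^{-(x^2+\sigma^2)/4}\lesssim\rho^2e^{-\rho^2}e^{-x^2/4-S_0}\lesssim D .
\]

Now let $y_1,y_2>0$ be arbitrary and let $R$ be sufficiently large. Put $\tilde z_i=(x_i,y_i+2L/R)$ and $t_\pm=1\pm k_0R^{-2}$. Lemma \ref{harnack} with $h=1/R$ gives
\[
p(t_-,\tilde z_1,\tilde z_2)\lesssim p(1,z_1,z_2)\lesssim p(t_+,\tilde z_1,\tilde z_2).
\]
The rescaled points $\tilde z_i/\sqrt{t_\pm}$ belong to the set already treated. By scaling and Lemma \ref{stable}, both outer terms are comparable to $\mathcal E(x,y_1,y_2)$.

Finally, if $R$ is bounded, then $\mathcal E\simeq1$, and $p\simeq1$ by \eqref{gauss}.
\end{proof}

\begin{os}
Formula \eqref{boundary} is the limit $\sigma\to0$ of Theorem \ref{main}. Only its second line needs a comment. By \eqref{sizes}, $J(s)\to\pi^2/s^2$ locally uniformly as $\sigma\to0$. For fixed $q>0$, the point $s_0$ stays in a compact subset of $(0,\infty)$ by \eqref{eta0}, whose proof does not use (A) or (B). Hence $S_q\to\min_s(\pi^2s^{-2}+qs)=3(\pi q/2)^{2/3}$.
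\end{os}

Next we return to Gaussian estimates. We define
\[
\mathsf d(z_1,z_2)^2=|x^\perp|^2+\min\big\{x^2+(y_1-y_2)^2,\ d_0^2,\ d_1^2\big\}.
\]
This function is not symmetric when $\beta>0$. If $\beta_jx\ge\sigma$, then $(1+\beta_j^2)d_j^2=(x+\beta_j\sigma)^2\ge x^2+\sigma^2$. Therefore
\begin{equation}\label{dcomp}
\frac{|z_1-z_2|^2}{1+\beta^2}\le\mathsf d(z_1,z_2)^2\le|z_1-z_2|^2 .
\end{equation}

\begin{cor}\label{optimal}
Let $c>-1$ and $\beta\geq0$.
\begin{itemize}
\item[(i)] For every $\eps\in(0,1)$ there is $C_\eps$ such that, for all $t,z_1,z_2$,
\[
\frac{C_\eps^{-1}}{\mathcal V}\exp\Big(-(1+\eps)\frac{\mathsf d^2}{4t}\Big)\le p(t,z_1,z_2)\le\frac{C_\eps}{\mathcal V}\exp\Big(-(1-\eps)\frac{\mathsf d^2}{4t}\Big).
\]
In particular $4t\log p(t,z_1,z_2)\to-\mathsf d(z_1,z_2)^2$ as $t\to0$.
\item[(ii)] Let $\beta>0$. The lower bound in \eqref{gauss} holds, with some $C$, if and only if $k_-<4$. The upper bound holds if and only if $k_+>4(1+\beta^2)$.
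\end{itemize}
\end{cor}
\begin{proof}
(i) Let $t=1$ and $r=1+|z_1-z_2|$. By \eqref{dcomp} it suffices to show that $\log(\mathcal Vp)=-\mathsf d^2/4+O(r)$. We have $S_q=S_0+O(r)$ by \eqref{Sneg} and \eqref{Spos}. Fix a large $K$.

If $\sigma\le Kr$, then $\mathcal V$ and all the algebraic factors in $\mathcal E$ have logarithm $O(r)$. The claim follows, since $d_j^2=x^2+\sigma^2$ does not affect the minimum when $W_j=0$.

If $\sigma\ge Kr$, then $y_1\simeq y_2\simeq R$, $P\simeq R^2$ and $d_j^2=x^2+\sigma^2$. Hence $W_0+PW_1\lesssim D$ and $\mathcal VD\simeq e^{-x^2/4-S_q}$, and the claim follows again.

(ii) Sufficiency follows from (i) and \eqref{dcomp}. The first line of \eqref{boundary} excludes $k_+\le4(1+\beta^2)$, because $c+1>0$. For $c\ge0$ the second and third lines exclude $k_-\ge4$. For $c<0$ take $t=1$, $x_1=x_2$ and $y_2\to0$. Then $\mathcal Vp\simeq(1+y_1)^{c/2}e^{-y_1^2/4}$, which excludes $k_-\ge4$ as $y_1\to\infty$.
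\end{proof}

By \eqref{transfer} we obtain the result for the general operator.

\begin{teo}\label{complete}
Let $\mathcal L$ be the operator \eqref{general} with $c/\gamma>-1$, under the boundary condition $y^{c/\gamma}v_0\cdot\nabla u\to0$. Let $T$, $\beta$, $e$ be as in Section \ref{sec model}, and let $xe+x^\perp$ be the tangential part of $T(z_2-z_1)$. Then for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$
\[
p_{\mathcal L}(t,z_1,z_2)\simeq t^{-\frac12\left(N+1+\frac c\gamma\right)}\,e^{-\frac{|x^\perp|^2}{4t}}\,
\mathcal E\left(\frac x{\sqrt t},\frac{y_1}{\sqrt{\gamma t}},\frac{y_2}{\sqrt{\gamma t}}\right),
\]
where $\mathcal E$ is formed with the parameters $c/\gamma$ and $\beta$. Corollary \ref{optimal} holds for $p_{\mathcal L}$, with $c/\gamma$ in place of $c$, with $\mathsf d(Tz_1,Tz_2)$ in place of $\mathsf d$, and with $(z_1-z_2)\cdot A^{-1}(z_1-z_2)$ in place of $|z_1-z_2|^2$.
\end{teo}

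For the model operator $\Delta_x+2a\cdot\nabla_xD_y+D_{yy}+\frac cyD_y$ of \cite{NS} one has $1+\beta^2=(1-|a|^2)^{-1}$.

\begin{os}
Theorem \ref{complete} also covers Dirichlet conditions and inverse square potentials. Let $v\in\R^{N+1}$ and $b_0\in\R$ satisfy $D_0=\frac{b_0}\gamma+\frac14(\frac c\gamma-1)^2\ge0$, and put $\alpha=\frac12(1-\frac c\gamma)+\sqrt{D_0}$. Then $\widetilde{\mathcal L}=y^{-\alpha}(\mathcal L-b_0y^{-2})y^{\alpha}$ has the form \eqref{general} with the vector $v+2\alpha Ae_{N+1}$, whose last component is $\gamma(1+2\sqrt{D_0})>0$. The Dirichlet realization of $\mathcal L-b_0y^{-2}$ in \cite{Negro} is the one given by this conjugation. Its kernel with respect to $y^{c/\gamma}dz$ is therefore $(y_1y_2)^\alpha p_{\widetilde{\mathcal L}}$.
\end{os}

\section{Appendix}
We prove here the inequalities for the functions \eqref{chipsi} which were used above.

\begin{lem}\label{appendix}
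Let $0\le\rho\le\sigma/2$, $\Psi=\sigma\chi-2\rho\psi$, $\zeta>-\pi^2$ and $\delta=\zeta+\pi^2$. For $n=1,2,3$ and $\tau\in\R$ one has, with absolute constants,
\begin{itemize}
\item[(i)] $(-1)^{n-1}\Psi^{(n)}(\zeta)\simeq\sigma\big(\delta^{-1}+\delta^{1/2}\big)\delta^{-n}$;
\item[(ii)] $(-1)^n(\log\psi)^{(n)}(\zeta)\simeq\big(1+\sqrt\delta\big)\delta^{-n}$;
\item[(iii)] $|\psi(\zeta+i\tau)|\le\psi(\zeta)\big(1+\tau^2/\delta^2\big)^{-1/2}$ and
\[
\Rp\chi(\zeta+i\tau)-\chi(\zeta)\gtrsim\big(\delta^{-1}+\delta^{1/2}\big)\min\{1,\tau^2/\delta^2\}.
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $\delta_j=\zeta+\pi^2j^2$, so that $\delta_1=\delta$ and $\delta_j\simeq\delta+j^2$ for $j\ge2$. By \eqref{chipsi},
\begin{gather*}
(-1)^{n-1}\Psi^{(n)}=2\,n!\sum_{j\ge1}\big(\sigma-2(-1)^j\rho\big)\frac{\pi^2j^2}{\delta_j^{n+1}},\\
(-1)^n(\log\psi)^{(n)}=(n-1)!\sum_{j\ge1}\delta_j^{-n}.
\end{gather*}
The coefficients $\sigma-2(-1)^j\rho$ lie in $[0,2\sigma]$, and they are at least $\sigma$ for odd $j$. The sums of $j^2\delta_j^{-n-1}$ and of $\delta_j^{-n}$, over all $j\ge2$ or over odd $j\ge3$, are comparable to $(1+\delta)^{\frac12-n}$. Adding the term $j=1$ gives (i) and (ii).

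The first inequality in (iii) follows from the product in \eqref{chipsi}. For the second one we write
\[
\Rp\chi(\zeta+i\tau)-\chi(\zeta)=2\sum_{j\ge1}\frac{\pi^2j^2}{\delta_j}\,\frac{\tau^2}{\delta_j^2+\tau^2}.
\]
This expression increases with $|\tau|$, and it is at least $\tau^2|\chi''(\zeta)|/4$ when $|\tau|\le\delta$. We conclude by (i) with $\rho=0$.
\end{proof}

\end{document}
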